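\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=black,urlcolor=blue,citecolor=blue}
\usepackage[margin=2.8cm,a4paper]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\p}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\Div}{{\rm div}\,}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\su}{{\mathsf u}}
\newcommand{\sk}{{\mathsf c}}
\newcommand{\ff}{{\mathbf f}}
\newcommand{\EQ}[1]{\begin{equation}\begin{split} #1 \end{split}\end{equation}}
\newcommand{\EQN}[1]{\begin{equation*}\begin{split} #1 \end{split}\end{equation*}}

\numberwithin{equation}{section}
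\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Density of blow-up data]{On the density of blow-up data for the compressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional barotropic compressible Navier-Stokes equations in the critical Besov space $\X_p=\dot B^{3/p}_{p,1}\times\dot B^{-1+3/p}_{p,1}$, $2\leq p<6$. We prove that the data whose solutions blow up in finite time are dense. Every datum without vacuum lies within distance $\varepsilon$ of a smooth datum whose lifespan is at most $T_\varepsilon$, a time independent of the given datum. Thus no global solution, large or small, is stable in $\X_p$, in contrast with the incompressible case. In particular the low-frequency hypothesis of the known global theorems cannot be dropped, even for $p=2$. The result holds for the adiabatic exponents $\gamma=7/5$ and $\gamma=5/3$, and for every $\gamma$ that admits a suitable smooth self-similar Euler implosion.

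The proof has two parts. Solving the radial Euler equations outward from the axis inside an invariant region, we join the self-similar implosion to a gas at rest of almost constant density, with no shock in between. A weighted energy estimate and a degree argument then show that this flow survives the addition of viscosity and of an arbitrary distant smooth solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the long-time behaviour of a viscous barotropic gas filling $\R^3$:
\begin{equation}\label{CNS}
\left\{
\begin{aligned}
&\p_t\rho+\Div(\rho u)=0,\\
&\p_t(\rho u)+\Div(\rho u\otimes u)+\nabla P(\rho)=\cA u,\\
&(\rho,u)|_{t=0}=(1+a_0,u_0).
\end{aligned}
\right.
\end{equation}
The pressure is $P(\rho)=\rho^\gamma/\gamma$, and $\cA=\mu\Delta+(\mu+\lambda)\nabla{\rm div}$ has constant coefficients with $\mu>0$ and $2\mu+3\lambda\geq0$. We write $a=\rho-1$. If the pressure is ignored, \eqref{CNS} is invariant under $(a,u)\mapsto(a,\iota u)(\iota^2t,\iota x)$. The corresponding critical spaces of data and of solutions are
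\EQN{
\X_p=\dot B^{\frac3p}_{p,1}\times\dot B^{-1+\frac3p}_{p,1},\qquad
Z_p(T)=\big\{(a,u)\in C([0,T];\X_p):\ u\in L^1([0,T];\dot B^{1+\frac3p}_{p,1})\big\}.
}
Let $\X_p^+$ be the open subset of $\X_p$ on which $\inf(1+a_0)>0$, and let $\cC$ be the set of its $C_c^\infty$ elements. For data in $\cC$ we denote by $T^*$ the lifespan of the smooth solution. It is also the lifespan in $Z_p$ for $2\leq p<6$ (see Section \ref{sec:aux}).

The local theory in $\X_p$ is well understood. Existence and uniqueness for $p<6$ are due to Danchin \cite{D01,D14}, and ill-posedness for $p\geq6$ to Chen-Miao-Zhang \cite{CMZ15} and Iwabuchi-Ogawa \cite{IO}. Guo-Yang-Zhang \cite{GYZ} proved well-posedness in the sense of Hadamard for $1\leq p<6$. They found $c_*>0$ such that each datum with $\|a_0\|_{\dot B^{3/p}_{p,1}}\leq c_*$ has a neighbourhood on which the solution map is defined and continuous with values in $Z_p(T)$, for some $T>0$.

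For the incompressible equations the critical space also governs the global theory. Small data are global \cite{FK}, and the set of all global data is open (Gallagher-Iftimie-Planchon \cite{GIP}). For \eqref{CNS} the global theorems need more than smallness in $\X_p$. Matsumura-Nishida \cite{MN} work in $H^3$, and Danchin \cite{D00} asks that $a_0$ be small also in $\dot B^{1/2}_{2,1}$. A condition on the low frequencies is kept in the $L^p$ results \cite{CD,CMZ10,Has} and in the recent theorems of Guo-Song-Yang \cite{GSY} and Chen-Guo \cite{CG}, which reach every $p<6$. The last two papers remark, on the basis of the linearized system, that some such condition appears to be needed. This leaves a basic question: is \eqref{CNS} globally well-posed in $\X_p$ near the state of rest, or near any solution at all?

Singular solutions do exist. They were constructed by Merle-Rapha\"el-Rodnianski-Szeftel \cite{MRRS1,MRRS2}, and then by Buckmaster-Cao-Labora-G\'omez-Serrano \cite{BCG}, Cao-Labora-G\'omez-Serrano-Shi-Staffilani \cite{CGSS} and Shao-Wang-Wei-Zhang \cite{SWWZ}. In these works the datum is a perturbation of a truncated self-similar Euler flow which is already close to collapse. They give no information near the state of rest or near a prescribed solution. The only result we take from them is the existence of the Euler profiles. Set
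\EQN{
\alpha=\frac{\gamma-1}2,\qquad c=\rho^\alpha,\qquad \sigma=c/\alpha .
}

\begin{definition}[Admissible exponent]\label{def:adm}
We call $\gamma\in(1,3)$ admissible if there are $\kappa>\frac{2\gamma}{\gamma+1}$, $\eta_0>0$ and a smooth profile $\mathbf V(y)=(S(\xi),U(\xi)y/\xi)$ on $\R^3$, $\xi=|y|$, with the following properties.
\begin{itemize}
\item[(i)] $(\sigma,u)=\bar V(t,x):=\kappa^{-1}|t|^{\frac1\kappa-1}\mathbf V(x/|t|^{1/\kappa})$ solves the Euler equations for $t<0$.
\item[(ii)] $S\gtrsim\langle\xi\rangle^{1-\kappa}$, and $|\nabla^j\mathbf V|\leq C_j\langle\xi\rangle^{1-\kappa-j}$ for all $j\geq0$.
\item[(iii)] $1+\min\{\p_\xi U,\,U/\xi\}-\alpha|\p_\xi S|\geq\eta_0$.
\end{itemize}
\end{definition}

The diatomic exponent $7/5$ is admissible by \cite{BCG}, and so is almost every $\gamma\in(1,1+2/\sqrt3)$ by \cite{MRRS1}; for (ii) and (iii) in these cases see \cite[Section 1.3]{CGSS}. The monatomic exponent $5/3$ is admissible by \cite[Theorem 1.1]{SWWZ}. Each of these constructions contains a computer-assisted step.

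We show that for these gases the answer to the above question is negative at every point of $\X_p^+$.

\begin{theorem}[Density of blow-up]\label{thm:dense}
Let $\gamma$ be admissible and $2\leq p<6$. For every $\varepsilon>0$ there is $T_\varepsilon<\infty$ such that for every $(a_1,u_1)\in\X_p^+$ one can find $(a_0,u_0)\in\cC$ with
\EQN{
\|(a_0-a_1,u_0-u_1)\|_{\X_p}\leq\varepsilon,\qquad T^*(a_0,u_0)\leq T_\varepsilon .
}
In particular, the set of data with a global solution has empty interior in $\X_p^+$.
\end{theorem}

This follows from a more precise statement, which identifies the singularity.

\begin{theorem}[Implosion near any smooth flow]\label{thm:impl}
Let $\gamma$ be admissible, $\varepsilon>0$ and $k\geq2$. There is $T_\varepsilon<\infty$ with the following property. If $(a_1,u_1)\in\cC$ and $T^*(a_1,u_1)>T_\varepsilon$, then there is $(a_0,u_0)\in\cC$ with
\EQN{
\|a_0-a_1\|_{\dot B^{3/2}_{2,1}\cap\dot H^k}+\|u_0-u_1\|_{H^k}\leq\varepsilon,\qquad T^*(a_0,u_0)=T_\varepsilon .
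}
For some $x_0\in\R^3$ and some profile $\mathbf V$ as in Definition \ref{def:adm}, the solution satisfies
\EQ{\label{asym}
\kappa(T_\varepsilon-t)^{1-\frac1\kappa}(\sigma,u)\big(t,x_0+(T_\varepsilon-t)^{\frac1\kappa}y\big)\to\mathbf V(y)\quad\text{as }t\uparrow T_\varepsilon,
}
locally uniformly in $y$. In particular $\rho(t,x_0)\to\infty$. If $(a_1,u_1)=0$, one can take $u_0=0$ and $a_0$ radial.
\end{theorem}

Combined with the continuity theorem of \cite{GYZ}, this shows that the conclusion of the small data theory fails on an open dense set.

\begin{corollary}\label{cor}
Let $\gamma$ be admissible and $2\leq p<6$. The set $\mathcal G$ of data whose solution is global and satisfies $\sup_t\|a(t)\|_{\dot B^{3/p}_{p,1}}\leq c_*/2$ is nowhere dense in $\X_p$.
\end{corollary}

\begin{rem}
Since $\X_2\hookrightarrow\X_p$, the case $p=2$ is the strongest. For $p>2$ one may expect growth from the linear focusing of sound waves. For $p=2$ the linear acoustic flow is bounded on $\dot B^{3/2}_{2,1}$, and the growth is nonlinear. It comes from the steepening of spherical waves at a logarithmic rate, the effect behind John's blow-up theorem \cite{John}.
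\end{rem}

\begin{rem}
No symmetry or smallness is required of $(a_1,u_1)$. We do not claim that blow-up occurs on an open set; on the instability of smooth Euler implosions see \cite{CRS}. We do not treat $1\leq p<2$, other dimensions, or exponents not known to be admissible.
\end{rem}

We now explain the two methods used in the proof.

{\bf Sideways method.} Dilating a datum with $u_0=0$ leaves its $\X_p$ norm unchanged and amounts to making the viscosity small. We therefore need a smooth Euler flow which starts at rest, with almost constant density, and ends in the implosion $\bar V$. The difficulty is that such a flow passes through large amplitudes and must not form a shock anywhere. We reverse time, prescribe the density on the axis $x=0$, and use the radial direction as the evolution variable. In this direction the linearized system is cooperative, and we find an invariant region which gives $C^1$ bounds for large solutions.

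The exchange of space and time is a standard device in control theory \cite{Li}. Gradient variables satisfying Riccati equations go back to Lax \cite{Lax}, and invariant regions for them were found in \cite{CEHS} for the radial Cauchy problem with supersonic outflow. Shock-free compression is an old theme in physics \cite{Kid}, and \cite{CSV} connects classical Euler data to Guderley's converging shock.

{\bf Shooting method.} The implosion may have finitely many unstable modes. As in \cite{MRRS2,BCG,CGSS}, we combine linear theory near the singularity, a weighted energy estimate and a topological argument. We need two further features. The radial modes must be controlled from the initial time by the density alone. The constants in the estimates must not depend on a large solution placed far away.

The proof then runs as follows.

{\bf Step 1.} We construct the Euler flow (Proposition \ref{prop:euler}).

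{\bf Step 2.} We correct it to a radial solution with small viscosity, still starting at rest.

{\bf Step 3.} We fix the viscosity, glue this solution to a distant copy of the given one, and correct the result again, now without symmetry. Both corrections are instances of Proposition \ref{prop:shoot}.

Section \ref{sec:aux} contains the identities and lemmas used later. Section \ref{sec:side} carries out Step 1, and Section \ref{sec:shoot} completes the proofs. The sign properties of the profile are derived in the appendix.

\section{Auxiliary results}\label{sec:aux}

We write $A\les B$ for $A\leq CB$, and $A\sim B$ if also $B\les A$. The Littlewood-Paley projections $\dot\Delta_j$ have radial symbols. Throughout, $\gamma$ is admissible and
\EQN{
\theta=\kappa-1,\qquad n=\frac{1-\alpha}{2\alpha},\qquad V_\infty=(1/\alpha,0).
}
For $V=(\sigma,u)$ and $f=(f^0,f')$ define symmetric matrices $A^j(V)$, linear in $V$, by
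\EQN{
A^j(V)\p_jf=\big(u\cdot\nabla f^0+c\,\Div f',\ u\cdot\nabla f'+c\nabla f^0\big),
}
and put
\EQN{
\cN_\nu(V)=\p_tV+A^j(V)\p_jV-\nu\big(0,\rho^{-1}\cA u\big).
}
Then \eqref{CNS} reads $\cN_1(V)=0$, and the Euler equations read $\cN_0(V)=0$. The latter are invariant under $V\mapsto\iota V(\iota t,x)$ and $V\mapsto V(\iota t,\iota x)$. Both maps preserve the class of solutions in Definition \ref{def:adm}.

We use two classical facts.

(F1) Let $\nu>0$. Data in $V_\infty+H^\infty$ with $\inf\sigma>0$ generate a unique maximal smooth solution of $\cN_\nu(V)=0$ (see e.g.\ \cite{MN}). It depends continuously on the data on compact time intervals, and it persists while $\|V-V_\infty\|_{H^4}+\|1/\sigma\|_{L^\infty}$ is bounded. If $T^*<\infty$, then $\int_0^{T^*}\|\nabla u\|_{L^\infty}dt=\infty$ by \cite{HLX}. With the uniqueness theorem of \cite{D14}, this shows that $T^*$ is the lifespan in $Z_p$.

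(F2) Consider a diagonal quasilinear hyperbolic system in two independent variables, with smooth compatible data and a boundary condition for each entering component. It has a unique local smooth solution, with the usual domains of dependence. The solution persists while the unknowns stay in a compact subset of the state space and their first derivatives stay bounded \cite{LY,Li}.

For a radial Euler flow we denote the radial velocity also by $u$, and set $r=|x|$ and $D_\pm=\p_t+(u\pm c)\p_r$. The integral curves of $D_+$ and $D_-$ are the outgoing and incoming characteristics. The Riemann invariants $w=\sigma+u$ and $z=\sigma-u$ satisfy
\EQ{\label{wz}
D_+w=D_-z=-2cu/r .
}
We shall work with
\EQN{
v=\frac u\sigma,\quad W=\frac{rw_r}\sigma,\quad Q=-\frac{rz_r}\sigma,\quad
\su=\frac{\kappa tu}r,\quad \sk=\frac{\kappa tc}r,\quad \cS=\kappa t\p_t+r\p_r+\theta,
}
and with $\Pi=\sigma^{1-n}W+G(w,\sigma)$ and $\Theta=-\sigma^{1-n}Q+G(z,\sigma)$, where
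\EQN{
G(y,\sigma)=\int_1^ys^{-n}ds+\int_y^\sigma(y-2s)s^{-n-1}ds .
}

\begin{lemma}\label{lem:id}
Every smooth solution of \eqref{wz} with $w,z>0$ satisfies
\EQ{\label{eq:v}
\tfrac rcD_+v=(1+v)Q+2v^2,\qquad -\tfrac rcD_-v=(1-v)W-2v^2,\qquad -\tfrac rcD_-u=\sigma W,
}
\EQ{\label{eq:WQ}
\tfrac rcD_+W&=-(n+1)W^2+(1-n)WQ+2(n+1)vW-(1-v)Q+2v,\\
\tfrac rcD_-Q&=-(n+1)Q^2+(1-n)WQ+2(n+1)vQ+(1+v)W-2v,
}
and, with smooth functions $H_\pm$,
\EQ{\label{eq:Pi}
\tfrac rcD_+\Pi&=\sigma^{1-n}\big(-(n+1)W^2+4nvW\big)+u^2H_+(w,z),\\
-\tfrac rcD_-\Theta&=\sigma^{1-n}\big(-(n+1)Q^2+4nvQ\big)+u^2H_-(w,z).
}
The pairs $(w_t,z_t)$ and $(\cS w,\cS z)$ solve the linearized system
\EQ{\label{eq:lin}
\tfrac rcD_+\dot w&=-\big(1+v+(n+1)W\big)\dot w+(1-v+nW)\dot z,\\
-\tfrac rcD_-\dot z&=(1+v-nQ)\dot w-\big(1-v-(n+1)Q\big)\dot z .
}
Finally, with no sign condition on $w$ and $z$,
\begin{align}
(1-\su-\sk)\,rw_r&=\cS w+2\su c-\theta w,\label{eq:Sw}\\
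(1-\su+\sk)(rz_r+\theta z)&=\cS z+\su(2c-\theta z)+\theta z\sk .\label{eq:Sz}
\end{align}
\end{lemma}

\begin{proof}
From $D_+z=D_-z+2cz_r$ and $D_-w=D_+w-2cw_r$ we get \eqref{eq:v}, together with
\EQ{\label{eq:sig}
\tfrac rcD_+\sigma=-\sigma(2v+Q),\qquad \tfrac rcD_-\sigma=-\sigma(2v+W).
}
For \eqref{eq:WQ}, differentiate \eqref{wz} in $r$ and use \eqref{eq:sig}, $u/c=(2n+1)v$ and
\begin{gather*}
r(u+c)_r=c\big((n+1)W+nQ\big),\qquad r(u-c)_r=c\big(nW+(n+1)Q\big),\\
r^2(2cu/r)_r=c\sigma\big((1+v)W+(1-v)Q-2v\big).
\end{gather*}
Since $G_\sigma(w,\sigma)=-z\sigma^{-n-1}$, the terms containing $Q$ cancel in $D_+\Pi$:
\EQN{
\tfrac rcD_+\Pi=\sigma^{1-n}\big(-(n+1)W^2+4nvW+4v-2v^2\big)-2uG_y(w,\sigma).
}
As $G_y(\sigma,\sigma)=2\sigma^{-n}$, this is the first line of \eqref{eq:Pi}. The second follows in the same way from $G_\sigma(z,\sigma)=-w\sigma^{-n-1}$. Linearizing \eqref{wz}, with $2cu=\frac\alpha2(w^2-z^2)$, gives \eqref{eq:lin}. Both $\p_t$ and $\cS$ generate symmetries, so they produce solutions of it. To obtain \eqref{eq:Sw} and \eqref{eq:Sz}, eliminate $w_t$ and $z_t$ from $\cS w$ and $\cS z$ by \eqref{wz}.
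\end{proof}

The first paragraph of the appendix shows that
\EQ{\label{theta}
\theta<\min\{2\alpha,1/2\},\quad\text{and hence}\quad n\theta<1 .
}
The invariant region is built on the quantity
\EQN{
E=W+F(v),\qquad F(v)=\frac{v(1-v)}{1+(N-1)v},\qquad N=\max\{n,1\}.
}

\begin{lemma}\label{lem:bar}
We have
\EQ{\label{eq:E}
\tfrac rcD_+E=B_1E+B_2v,\qquad -\tfrac rcD_-v=(1-v)E-B_3v,
}
where the $B_i$ are smooth functions of $(v,W,Q)$ for $v$ near $[0,1]$, and $B_1$ vanishes at the origin. If $0\leq v<1$ and $Q\leq\theta(1-v)$, then $B_2>0$ and $1+v-nQ>0$. If moreover $E\geq0$, then $W\geq-v$ and $1-v+nW>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:id}, \eqref{eq:E} holds with $B_1=-(n+1)(W-F)+(1-n)Q+2(n+1)v$, $B_3=(1-v)F/v+2v$ and
\EQN{
vB_2=-(n+1)F(F+2v)+2v+2v^2F'+Q\big((n-1)F-(1-v)+(1+v)F'\big).
}
If $n\geq1$, we expand and use $2v\leq1+v^2\leq2(1-v+v^2)$:
\EQN{
(1+(n-1)v)^2B_2={}&2(1-v)(1-v+v^2)+(n-1)v+(n-1)(2n-1)v^3\\
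&-Q\big((n-1)(1+v^2)+2v\big)\ \geq\ (1-v)(1+v^2)(1-n\theta)>0 .
}
If $n<1$, then
\EQN{
B_2&=2(1-v)(1-v+v^2)+(1-n)(1-v)(F+2v)-Q\big((1-n)(1-v)+2v\big)\\
&\geq(1-v)(\tfrac32-2\theta)>0 .
}
The other claims follow from $n\theta<1$, $F\leq v$ and $nF<1-v$.
\end{proof}

In the next lemma, in Section \ref{sec:side} and in the appendix, time is reversed by $(\sigma,u)(t)\mapsto(\sigma,-u)(-t)$. Then $\bar V$ is an explosion issuing from the origin at $t=0$. By Definition \ref{def:adm}(ii) and the equations, it is smooth on $\{t\geq0\}\setminus\{(0,0)\}$. It satisfies $\cS w=\cS z=0$, and $v,W,Q,E,\su,\sk$ depend only on $\xi=r/t^{1/\kappa}$.

\begin{lemma}\label{lem:prof}
The explosion $\bar V$ has the following properties.
\begin{itemize}
\item[(1)] There is $\xi_s>0$ such that $1-\su-\sk$ has the sign of $\xi-\xi_s$. Along an outgoing characteristic with $\xi>\xi_s$, $\xi$ decreases to $\xi_s$ as $t\to\infty$. Along an incoming characteristic, $\xi$ decreases to $0$ in finite time.
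\item[(2)] $u>0$, $z>0$ and $Q\leq\theta(1-v)$ for all $t\geq0$ and $r>0$.
\item[(3)] There is $\xi_1>\xi_s$ such that $E>0$ for $0<\xi\leq\xi_1$.
\end{itemize}
\end{lemma}

The proof is in the appendix. We end this section with the commutator estimate behind the energy method (compare \cite{CGSS}). Let $\omega(V)$ be the least eigenvalue of the symmetric part of $\nabla u$, minus $|\nabla c|$. Definition \ref{def:adm}(iii) says that $1+\omega(\mathbf V)\geq\eta_0$.

\begin{lemma}\label{lem:comm}
For $k\geq2$ and smooth $V,f$ we have, with $C$ independent of $k$,
\EQN{
\nabla^kf\cdot\nabla^k\big(A^j(V)\p_jf\big)\geq{}&\tfrac12\p_j\big(\nabla^kf\cdot A^j(V)\nabla^kf\big)+\big(k\omega(V)-C|\nabla V|\big)|\nabla^kf|^2\\
&+\Div J-C_k|\nabla^kf|\sum_{i=2}^k|\nabla^iV||\nabla^{k+1-i}f|,
}
where $|J|\leq C_k|\nabla V||\nabla^{k-1}f||\nabla^kf|$.
\end{lemma}

\begin{proof}
Only the terms with exactly one derivative on $V$ need attention. They equal $k$ times the sum, over all derivatives $g=\p_{i_1}\cdots\p_{i_{k-1}}f$, of
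\EQN{
\p_iu^j\,\p_ig\cdot\p_jg+2\p_ic\,\p_jg^0\,\p_ig^j+\p_ic\,\big(\p_i(g^0\p_jg^j)-\p_j(g^0\p_ig^j)\big).
}
The first two terms add up to at least $\omega(V)|\nabla g|^2$. The last is a divergence, up to an error $O(|\nabla^2c||g||\nabla g|)$.
\end{proof}

\section{Sideways method: the Euler flow}\label{sec:side}

The following proposition is stated in the original direction of time.

\begin{prop}\label{prop:euler}
For every $\varepsilon>0$ there are $T>0$ and a radial solution $V_E$ of the Euler equations, smooth on $([-T,0]\times\R^3)\setminus\{(0,0)\}$, with the following properties.
\begin{itemize}
\item[(1)] $\inf\sigma_E>0$, and $V_E=V_\infty$ for large $|x|$.
\item[(2)] Near $(0,0)$, $V_E$ equals a solution $\bar V$ as in Definition \ref{def:adm}.
\item[(3)] $u_E(-T)=0$ and $\|\rho_E(-T)-1\|_{\dot B^{3/2}_{2,1}}\leq\varepsilon$.
\item[(4)] Let $R>0$ and let $t_0>0$ be small enough. Every smooth radial pair on $\{|x|\leq Rt_0^{1/\kappa}\}$ is the restriction, at time $-t_0$, of a radial solution of the Euler equations linearized at $V_E$ whose value at time $-T$ is $(\varsigma,0)$ with $\varsigma\in C_c^\infty$.
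\end{itemize}
\end{prop}

The proof occupies this section and is written in reversed time. Its core is the propagation of the inequalities
\EQ{\label{inv}
u\geq0,\qquad E\geq0,\qquad \cS w\geq0,\qquad \cS z\geq0 .
}
Fix a smooth nondecreasing function $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

By Lemma \ref{lem:prof}, the outgoing characteristic of $\bar V$ from $(t,r)=(0,1)$ contains a point with $\xi<\xi_1$. The incoming characteristic through this point reaches the axis at some time $t_1$, and $E\geq0$ on the arc between the point and the axis. Define $\sigma_*(t)$ by $\sigma_*=\bar\sigma(\cdot,0)$ for $t\leq t_1$ and
\EQN{
\kappa t\sigma_*'=-\theta\big(1-\chi(t-t_1-1)\big)\sigma_* .
}
Thus $\sigma_*'\leq0\leq\kappa t\sigma_*'+\theta\sigma_*$, and $\sigma_*$ is constant near $[t_2,\infty)$, where $t_2=t_1+3$. Applying the symmetry $V\mapsto\iota V(\iota t,x)$ and renaming $\bar V,t_1,t_2$, we may assume that this constant is $1$. The final state of rest is then $w=z=1$, with sound speed $\alpha$.

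\medskip
{\bf Step 1.} The solution near the axis.

We claim that, for some $r_1>0$, there is a smooth radial solution on $\{t>0,\ |x|\leq r_1\}$ with $\sigma(t,0)=\sigma_*(t)$, equal to $\bar V$ for $t\leq t_1$ and to $(1,0)$ for $t\geq t_2$, which satisfies \eqref{inv} for $t\geq t_1/2$.

Insert $\sigma=\sum\sigma_j(t)r^{2j}$ and $u=\sum u_j(t)r^{2j+1}$ into the equations, with $\sigma_0=\sigma_*$. The coefficient of $r^{2j}$ in the first equation determines $\alpha(2j+3)\sigma_0u_j$ from the earlier coefficients. The coefficient of $r^{2j+1}$ in the second then determines $\alpha(2j+2)\sigma_0\sigma_{j+1}$. Borel's lemma and a partition of unity in $t$ give a smooth approximate solution which equals $\bar V$ near $\{t\leq t_1\}$ and $(1,0)$ near $\{t\geq t_2\}$. Its error vanishes to infinite order at $r=0$.

Since $|u|<c$ for small $r$, \eqref{wz} is a diagonal hyperbolic system with $r$ as the evolution variable. Solve it from $r=r'>0$, starting from the approximate solution. While the difference $Y$ of the two is small in $H^2_t$, the standard energy estimate gives
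\EQN{
\frac d{dr}\|Y\|_{H^k_t}\leq\frac{C_k}r\|Y\|_{H^k_t}+C_{k,l}\,r^l\qquad\text{for all }k\geq2,\ l\geq0 .
}
For $l>C_k$ this yields $\|Y\|_{H^k_t}\les r^{l+1}$ on $[r',r_1]$, with $r_1$ and the constants independent of $r'$. By finite speed of propagation, $Y$ is supported in $t_1<t<t_2$ if $r_1$ is small. Letting $r'\to0$ along a subsequence, we obtain a solution. It is smooth at $x=0$ because $Y$ is flat there.

Near the axis $v,W,Q=O(r)$. Parametrize the characteristics by $r$. Then \eqref{eq:lin} becomes
\EQN{
\frac{d\dot w}{dr}=\frac{1+O(r)}r(\dot z-\dot w)+O(1)\dot w,\qquad
\frac{d\dot z}{dr}=\frac{1+O(r)}r(\dot w-\dot z)+O(1)\dot z .
}
Let $\mathfrak m(r)$ be the supremum of $\max\{-\dot w,-\dot z,0\}$ over $t\geq t_1/4+Cr$, with $C$ large. The singular terms have a favourable sign at a point where a positive supremum is attained, so $\mathfrak m'\les\mathfrak m$. Hence nonnegative values on the axis give a nonnegative solution. This applies to $(\cS w,\cS z)$ and to $(-w_t,-z_t)$. In particular $(r^2\rho u)_r=-r^2\rho_t\geq0$, so $u\geq0$. Finally, $E=0$ on the axis, $B_1/r$ is bounded and $B_2>0$ near the axis, so \eqref{eq:E} gives $E\geq0$. The claim follows after decreasing $r_1$.

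\medskip
{\bf Step 2.} The sideways problem and a transition layer.

The flow will not remain subsonic, so we take the mass $m=\int_0^r\rho s^2ds$ as the evolution variable. In the coordinates $(t,m)$, \eqref{wz} becomes
\EQ{\label{side}
\p_mw+\frac{\p_tw}{r^2\rho c}=-\frac{2u}{r^3\rho},\qquad
\p_mz-\frac{\p_tz}{r^2\rho c}=\frac{2u}{r^3\rho},\qquad
\p_mr=\frac1{r^2\rho}.
}
These equations imply $\p_m\big(r^2(\p_tr-u)\big)=0$. So a solution of \eqref{side} is an Euler flow if $\p_tr=u$ on the initial line.

We solve \eqref{side} for $t\geq0$ and $m\geq m_0$, where $m_0>0$ is small. For $m\leq m_0$ we use $\bar V$ when $t\leq t_1$, and the solution of Step 1 when $t\geq t_1$. On $t=0$ we impose $w=w_0(r)$, where $w_0=\bar w(0,\cdot)$ for $r\leq1$ and
\EQ{\label{w0}
rw_0'=\begin{cases}-\theta(1-\chi_h)w_0,&1\leq r\leq R_1,\\ -\eta\,\chi(r/R_1-1)(w_0-1),&r\geq R_1,\end{cases}
\qquad \chi_h(r)=\chi\Big(\frac{r-1}h\Big).
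}
The constants $h$, $R_1>2$ and $\eta\in(0,\theta)$ will be chosen in this order. By (F2) there is a local solution, and it equals $(1,0)$ for $r\leq\alpha(t-t_2)$. So every bounded range of $m$ involves only a compact range of $t$.

For a point of the domain of existence, let $b$ be the time at which its incoming characteristic reaches the axis. Let $s$ be the radius at which its outgoing characteristic leaves $t=0$, with $s=0$ if it comes from the axis. We distinguish three regions:
\EQN{
{\rm I}=\{s\leq1,\ b\leq t_1\},\quad {\rm II}=\{1\leq s\leq1+h,\ b\leq t_1\},\quad {\rm III}=\{s\geq1+h\}\cup\{b\geq t_1\}.
}
In I the solution is $\bar V$, by uniqueness. Since $\bar V$ need not satisfy $E\geq0$ for large $\xi$, the layer II requires a separate argument.

\begin{lemma}\label{lem:layer}
Let $h$ be small. On the part of {\rm II} where the solution exists, $t,r,w,z,W,Q$ are uniformly bounded, $u$ and $z$ have positive lower bounds, and $\cS w,\cS z\geq0$. Moreover $E>0$ on ${\rm II}\cap\{b=t_1\}$.
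\end{lemma}

\begin{proof}
Each point of II is joined by an incoming characteristic to a point of the compact arc $\Gamma=\{s=1,\ b\leq t_1\}$, which we call its foot. By Lemmas \ref{lem:bar} and \ref{lem:prof}, the functions $u$, $z$, $1-\su-\sk$ and $1+v-nQ$ are positive on $\Gamma$. We argue by continuity in $m$. Assume that $|W|+|Q|\leq A$ in II, and that $(t,r,w,z)$ is within a small fixed distance of its value at the foot.

Since $D_+s_r=-(u+c)_rs_r$, we have $s_r\sim_A1$. As $D_-s=-2cs_r$, incoming characteristics cross II in time $O_A(h)$. Hence $(t,r,w,z)$ is within $O_A(h)$ of its value at the foot.

Next, $\cS z=0$ on $\Gamma$, and $\cS w=\theta\chi_hw_0$ at $t=0$. Let $M_w(s)$ and $M_z(s)$ be the suprema of $|\cS w|$ and $|\cS z|$ over the points of II with label at most $s$. Since $\chi_h$ is nondecreasing, \eqref{eq:lin} gives
\EQN{
M_w\leq C_A(\chi_h+M_z),\qquad M_z\leq C_AhM_w .
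}
So $|\cS z|\leq C_Ah\chi_h(s)$ for small $h$. The first equation of \eqref{eq:lin} now gives $\cS w\geq(C_A^{-1}-C_Ah)\chi_h(s)\geq0$.

Let $W_*,Q_*$ be the values of $W,Q$ at the foot. By \eqref{eq:Sw} and \eqref{eq:Sz},
\EQN{
W\geq W_*-C_Ah,\qquad |Q-Q_*|\leq C_Ah .
}
Also $W\leq0$ at $t=0$, so \eqref{eq:Pi} bounds $W$ from above independently of $A$. Choosing $A$ large and then $h$ small improves the assumptions. It also gives $E>0$ where $b=t_1$, and $1+v-nQ>0$ in II. The second equation of \eqref{eq:lin} then yields $\cS z\geq0$.
\end{proof}

We fix such an $h$. Since $\bar w(0,1)>\bar z(0,1)\geq\sigma_*(t_1)\geq1$, we may assume that $w_0(1+h)>1$. Then $w_0>1$ everywhere and $w_0$ is nonincreasing.

\medskip
{\bf Step 3.} Global solvability of the sideways problem.

We show that the solution exists for all $m$ and satisfies \eqref{inv} in III. By Step 1, \eqref{inv} holds in ${\rm III}\cap\{m\leq m_0\}$. Suppose that it holds in ${\rm III}\cap\{m\leq m_1\}$. We draw four conclusions for $m\leq m_1$, with constants independent of $m_1$, $R_1$ and $\eta$.

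(a) We have $u\geq0$ in all three regions. By \eqref{wz}, $z\geq\sigma_*(b)\geq1$, and $w$ is nonincreasing along outgoing characteristics. Hence $1\leq z\leq w\leq C$ in III.

(b) We have $\cS z\geq0$ in all three regions, and $\theta z<2c$ by \eqref{theta}. So the right side of \eqref{eq:Sz} is nonnegative, and it is positive for $t>0$. The factor $1-\su+\sk$ equals $1$ at $t=0$ and cannot vanish for $t>0$. It is therefore positive, and $Q\leq\theta(1-v)$. Lemma \ref{lem:bar} now shows that $W\geq-v$ in III, and that the off-diagonal coefficients of \eqref{eq:lin} and \eqref{eq:E} are positive there.

(c) By (a) and \eqref{eq:Pi}, $\Pi$ decreases along $D_+$ where $|W|$ is large, and $\Theta$ decreases along $-D_-$ where $|Q|$ is large. Both are bounded where these vector fields enter III. This bounds $W$ from above and $Q$ from below. With (b) we get $|W|+|Q|\leq C$.

(d) Let $b\geq3t_2$, and follow the incoming characteristic backward from $(b,0)$. It meets the line $r=\alpha(t-t_2)$ at $r=\alpha(b-t_2)/2$, with $z=1$. Call the remaining arc $\Gamma_b$, and suppose that it reaches $t=0$, at radius $r_b$. By \eqref{wz} and (a), $\int_{\Gamma_b}u/r\,dt\leq C$. Since $-D_-\log r\geq-u/r$ and the speeds are bounded, $r\sim b$ on $\Gamma_b$. Hence $\int_{\Gamma_b}c/r\,dt\leq C$. By \eqref{eq:v} and (b), $-D_-u\geq-cu/r$, so $u\leq Cu(0,r_b)$ on $\Gamma_b$. Integrating the equation for $z$, we conclude that
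\EQ{\label{tail}
0\leq z-1\leq w-1\leq Cu(0,r_b)\qquad\text{on }\Gamma_b .
}

Since the speeds in III are bounded, we can fix $R_1$ so that $b\geq3t_2$ at the points $(0,r)$ with $r\geq R_1$. At these points \eqref{tail} and \eqref{w0} give $v>0$ and $W\geq-C\eta v$, while (a) gives $F(v)\geq v/C$. We fix $\eta$ so small that $E>0$ there.

By (a), (c), Lemma \ref{lem:layer} and (F2), the solution extends past $m_1$, and it cannot break down as long as \eqref{inv} holds in III. The strict inequalities just obtained persist for $m$ slightly larger than $m_1$. In III the pairs $(E,v)$ and $(\cS w,\cS z)$ thus solve linear systems with bounded coefficients and positive off-diagonal entries, along the fields $D_+$ and $-D_-$. Both fields point towards increasing $m$.

We check the values at the points of entry. On $m=m_0$ we have \eqref{inv}. Where $D_+$ enters through $\{b=t_1,\ s\leq1+h\}$, we have $E,\cS w\geq0$ by the choice of $t_1$ and Lemma \ref{lem:layer}. Where $-D_-$ enters through $\{s=1+h,\ b\leq t_1\}$, we have $v,\cS z\geq0$ by the same lemma. On $t=0$ we have $\cS w=rw_0'+\theta w_0>0$, and either $E=F(v)$ (if $r\leq R_1$) or $E>0$.

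Let $\mathfrak m(m)$ be the supremum of the negative parts of $E,v,\cS w,\cS z$ in III, up to mass $m$. Integration along characteristics gives $\mathfrak m(m)\leq C\int_{m_1}^m\mathfrak m$; where $E=F(v)$ on $t=0$, we use the bound already obtained for $v$. Hence $\mathfrak m=0$, and \eqref{inv} holds past $m_1$. By continuity the solution is global in $m$. Since $\rho$ is bounded in III, it covers all $r>0$.

\medskip
{\bf Step 4.} Decay, and reflection at time $T$.

For large $r$, the solution is constant for $t\geq t_2+r/\alpha$, and $b\sim r$ elsewhere. As $u(0,r)\leq w_0(r)-1\les r^{-\eta}$, \eqref{tail} gives $|w-1|+|z-1|\les r^{-\eta}$. On $\Gamma_b$, $\Theta$ starts from $0$ and satisfies $|D_-\Theta|\les b^{-1}(\Theta^2+b^{-2\eta})$ for a time at most $b$. So $|\Theta|\les b^{-2\eta}$ for large $b$. Along outgoing characteristics, \eqref{eq:Pi} gives $r\,d\Pi/dr\leq-C^{-1}\Pi^2+Cr^{-2\eta}$, and $|\Pi(0,r)|\les r^{-\eta}$. A large multiple of $1/\log r$ is a supersolution. Together with $W\geq-v$, this proves, for $r\geq R_2$ with $R_2$ large,
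\EQ{\label{decay}
|w-1|+|z-1|+|Q|\les r^{-\eta},\qquad -Cr^{-\eta}\leq\Pi\leq C/\log r .
}

Let $T$ be large and $r_T=\alpha T/2$. From now on the constants do not depend on $T$. We keep the solution for $0\leq t\leq T$, $r\leq r_T$. On the rectangle $[0,T]\times[r_T,10\alpha T]$ we solve \eqref{wz} anew, with $r$ as the evolution variable, the same values on $r=r_T$, and
\EQN{
w=w_0\ \text{ on }t=0,\qquad z=w\ \text{ on }t=T .
}
The old solution is constant near $(T,r_T)$. So the data are compatible, and the two solutions agree near $r=r_T$. On $t=T$ we have $u=0$ and $\Theta=\Pi$. A characteristic traced back to the data is reflected at most once, and $\int dr/r\leq\log20$ on the rectangle. A continuity argument based on \eqref{wz} and \eqref{eq:Pi} therefore gives existence on the whole rectangle, with
\EQ{\label{rect}
|w-1|+|z-1|\les T^{-\eta},\qquad |\Pi|+|\Theta|\les1/\log T .
}

Now cut off the final state:
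\EQN{
\sigma_T(r)=1+\big(1-\chi(r/(\alpha T)-8)\big)\big(\sigma(T,r)-1\big).
}
Solve the Cauchy problem backward from $(\sigma_T,0)$ on $\{t=T,\ r\geq4\alpha T\}$. The same argument gives a solution satisfying \eqref{rect} in the domain of determinacy, down to $t=0$. It is constant for large $r$. As all speeds are close to $\pm\alpha$, it agrees with the previous solution near $r=6\alpha T$. Gluing there, we obtain a solution on $[0,T]\times\R^3$ with final state $(\sigma_T,0)$.

\medskip
{\bf Step 5.} The critical norm of the final state.

We work with the solution before the cut-off, for $0\leq t\leq T$ and $R_2\leq r\leq10\alpha T$. It is constant outside $\{t\leq Cr\}$. Write the first line of \eqref{eq:Pi} as
\EQ{\label{PiH}
\p_r\Pi+e\,\p_t\Pi=r^{-1}\cH(\Pi,w,z),\qquad e=1/(u+c).
}
Here $\cH$ is a quadratic polynomial in $\Pi$ with negative leading coefficient, and it vanishes to second order at $(0,1,1)$. The function $\varpi(r)=r^{-1-\eta}+r^{-1}\mathbf 1_{r\geq r_T}$ has bounded integral over $[R_2,10\alpha T]$. We have
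\EQN{
rw_t=-(u+c)\sigma W-2cu,\qquad rz_t=(u-c)\sigma Q-2cu .
}
By \eqref{decay} and \eqref{rect}, $|Q|/r$ and the negative part of $\Pi/r$ are $O(\varpi)$. It follows that
\begin{gather*}
-C\varpi\leq e_t\leq C(r^{-1}|\Pi|+\varpi),\qquad r^{-1}\cH_\Pi\leq C\varpi,\\
r^{-1}\cH\,{\rm sgn}\,\Pi\leq-C^{-1}r^{-1}\Pi^2+C\varpi|\Pi|+Cr^{-1-2\eta},\\
r^{-1}|\cH_ww_t+\cH_zz_t|\les r^{-2}(|\Pi|+r^{-\eta}).
\end{gather*}
On $t=0$, \eqref{w0} and \eqref{PiH} give $|\Pi|\les r^{-\eta}$ and $|\Pi_t|\les\varpi$.

Fix $q>1/\eta$ so large that the term $-qC^{-1}r^{-1}|\Pi|^{q+1}$ absorbs the contribution of $r^{-1}|\Pi|$ to $e_t|\Pi|^q$. Then
\EQN{
\p_r|\Pi|^q+\p_t(e|\Pi|^q)&\leq C\varpi|\Pi|^q+Cr^{-1-\eta-q\eta}\mathbf 1_{t\leq Cr},\\
\p_r|\Pi_t|+\p_t(e|\Pi_t|)&\leq C\varpi|\Pi_t|+Cr^{-2}(|\Pi|+r^{-\eta})\mathbf 1_{t\leq Cr},\\
(\p_r+e\,\p_t)|\Pi_t|&\leq C\varpi|\Pi_t|+Cr^{-2}.
}
Integrate the first inequality over $0\leq t\leq T$ and apply Gronwall's lemma in $r$. This bounds $\|\Pi(\cdot,r)\|_{L^q_t}$ as well as the flux through $t=T$. The source in the second inequality then has $L^1_t$ norm $O(r^{-1-1/q})$, and the same argument applies to it. The third is integrated along characteristics. We obtain
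\EQN{
\|\Pi(T,\cdot)\|_{L^q(dr)}+\|\Pi_t(T,\cdot)\|_{L^1(dr)\cap L^\infty}\les1,\qquad \|\Pi(T,\cdot)\|_{L^\infty}\les1/\log T .
}

The relative density perturbation $a=\sigma_T^{1/\alpha}-1$ is supported in $r_T\leq r\leq9\alpha T$. Let $g$ be the even extension of $(ra)_r$ to $\R$. On $t=T$ we have $r\sigma_r=\sigma^n(\Pi-G(\sigma,\sigma))$, so $|g|\les|\Pi|+T^{-\eta}$ and, by \eqref{PiH}, $|g'|\les|\Pi_t|+T^{-1}$. Consequently
\EQN{
2^j\|\dot\Delta_jg\|_{L^1(\R)}\les1,\qquad \|\dot\Delta_jg\|_{L^\infty(\R)}\les\min\{2^{j/q},\,1/\log T,\,2^{-j}\}.
}
For a radial function, $\|\dot\Delta_ja\|_{L^2(\R^3)}$ is a constant multiple of $\|\dot\Delta_j(ra)\|_{L^2(\R)}$, where $ra$ is extended oddly. Hence
\EQN{
\|a\|_{\dot B^{3/2}_{2,1}(\R^3)}\les\sum_j\big(2^j\|\dot\Delta_jg\|_{L^1}\|\dot\Delta_jg\|_{L^\infty}\big)^{1/2}\les\frac{\log\log T}{\sqrt{\log T}} .
}
We fix $T$ so large that this is at most $\varepsilon$.

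\medskip
{\bf Step 6.} Control of the linearized flow.

For small $t_0$ the ball $\{t=t_0,\ r\leq Rt_0^{1/\kappa}\}$ lies in I. Extend the given pair to a radial element of $C_c^\infty$ and solve the linearized Cauchy problem on $[t_0,T]$. For $m\leq m_0$ and $t\geq t_2$ the background is constant. There the solution has the form
\EQN{
(\dot\sigma,\dot u)=(-\alpha^{-1}\p_t\varphi,\nabla\varphi),\qquad \varphi=r^{-1}\big(\varphi_0(\alpha t+r)-\varphi_0(\alpha t-r)\big),
}
with $\varphi_0$ smooth. Multiply $\varphi_0$ by a cut-off equal to $1$ on $(-\infty,\alpha T/3]$ and to $0$ on $[\alpha T/2,\infty)$. This gives a solution on $\{m\leq m_0\}$ which is unchanged for $t\leq t_2$ and vanishes near $t=T$.

Extend it to $m\geq m_0$ by solving the linear system \eqref{eq:lin} sideways, with the previous $\dot w$ on $t=t_0$ and with $\dot z=\dot w$ on $t=T$. The result is smooth and has $\dot u(T)=0$. By uniqueness it is unchanged in $\{b\leq t_1\}$, which contains the ball. By finite speed of propagation, cutting off $\dot\sigma(T)$ at a large radius does not affect the ball either.

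Finally set $V_E(t,x)=\alpha^{-1}(\sigma,-u)(-t/\alpha,x)$ and rename $\alpha T$ as $T$. This proves Proposition \ref{prop:euler}. \qed

\section{Shooting method: the viscous flow}\label{sec:shoot}

We return to the original direction of time and fix $V_E$ and $T$ from Proposition \ref{prop:euler}. All constants may depend on them. Choose $r_0>0$ such that $V_E=\bar V$ for $|x|,|t|\leq r_0$. The condition $\kappa>2\gamma/(\gamma+1)$ means that
\EQN{
\delta_{\rm dis}:=\theta/\alpha+\kappa-2>0 .
}
Put $\beta=\frac13\min\{\delta_{\rm dis},1\}$. Let $\phi$ be a smooth function equal to $|x|^2$ for $|x|\leq r_0$, at least $r_0^2$ elsewhere, and constant for large $|x|$. The local length scale $\ell(t,x)$ is defined by
\EQN{
\ell^\kappa=|t|+\epsilon_0\big(|t|^{2/\kappa}+\phi(x)\big)^{\kappa/2},
}
where $\epsilon_0\in(0,1)$ is small. On $[-T,0)\times\R^3$ we have
\EQ{\label{ell}
\ell\les1,\quad|\nabla\ell|\les1,\quad1\leq-\p_t\ell^\kappa\leq2,\quad|\nabla^jV_E|\les\ell^{-\theta-j},\quad\sigma_E\gtrsim\ell^{-\theta}.
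}
We fix $\epsilon_0$ so that, for some $\eta_1>0$,
\EQ{\label{damp}
\ell^{-1}\big(\p_t\ell+(|u_E|+c_E)|\nabla\ell|\big)-\omega(V_E)\leq-\eta_1\ell^{-\kappa}+C .
}
This is possible for the following reason. Where $|x|,|t|\leq r_0$, Definition \ref{def:adm} bounds the first term on the left by $(-\kappa^{-1}+C\epsilon_0)\ell^{-\kappa}$, and $-\omega(V_E)$ by $((1-\eta_0)\kappa^{-1}+C\epsilon_0)\ell^{-\kappa}$, with $C$ independent of $\epsilon_0$. Elsewhere all terms are bounded.

Errors will be measured by
\EQN{
\|\cR\|_*=\sup_{-T\leq t<0,\ |x|\leq r_0,\ j\leq K}\ell^{\kappa+\theta+j-2\beta}|\nabla^j\cR|+\|\cR\|_{L^2(-T,0;H^K(|x|>r_0))}.
}

\begin{prop}\label{prop:shoot}
For every large integer $K$ there is $\delta_0=\delta_0(K)>0$ with the following property. Let $0<\nu\leq\delta_0$, $M\geq1$, $L\geq L_0(K,M)$ and $0<\delta\leq\delta_1(K,M)$. Suppose that $V_b\in V_\infty+C^\infty([-T,0);H^\infty)$ satisfies, for $j\leq K+2$,
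\begin{gather}
|\nabla^j(V_b-V_E)|\leq\delta_0\ell^{\beta-\theta-j}\ \text{ for }|x|\leq L,\label{B1}\\
|\nabla^jV_b|\leq M,\quad\sigma_b\geq1/M\ \text{ for }|x|\geq L,\label{B2}\\
\|\cN_\nu(V_b)\|_*\leq\delta_0\delta .\label{B3}
\end{gather}
Then there is $f_0\in C_c^\infty$, supported in a ball depending only on $K$ and with $\|f_0\|_{H^K}\leq C_K\delta$, such that the solution of $\cN_\nu(V)=0$ with $V(-T)=V_b(-T)+f_0$ is smooth on $[-T,0)$ and satisfies
\EQ{\label{concl}
|\nabla^j(V-V_b)|\leq C_{K,M}\,\delta\,\ell^{\beta-\theta-j}\ \ (j\leq K-2),\qquad\|V-V_b\|_{H^K(|x|>r_0)}\leq C_{K,M}\,\delta .
}
If $V_b$ is radial, $f_0$ can be taken radial with zero velocity component.
\end{prop}

It is essential that $\delta_0$ does not depend on $M$. We first deduce the main results.

\begin{proof}[Proof of Theorem \ref{thm:impl}]
Take $V_E$ from Proposition \ref{prop:euler} with $\varepsilon/4$ in place of $\varepsilon$, and fix a large $K\geq k$. By \eqref{ell},
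\EQN{
|\nabla^j\cN_\nu(V_E)|\les\nu\,\ell^{\delta_{\rm dis}-\kappa-\theta-j},
}
and $\cN_\nu(V_E)$ vanishes for large $|x|$. For small $\nu$ we may thus apply Proposition \ref{prop:shoot} with $K+4$ in place of $K$, with $V_b=V_E$, fixed $M$ and $L$, and $\delta=\sqrt\nu$. We obtain a radial solution $V^\nu$ with $u^\nu(-T)=0$ and
\EQ{\label{Vnu}
\|(V^\nu-V_E)(-T)\|_{H^K}\les\sqrt\nu,\qquad|\nabla^j(V^\nu-V_E)|\les\sqrt\nu\,\ell^{\beta-\theta-j}\quad(j\leq K+2).
}
Moreover $V^\nu-V_\infty$ is bounded in $H^{K+4}(|x|>r_0)$.

If $\cN_\nu(V)=0$, then $V(\nu t-T,\nu x)$ solves \eqref{CNS} for $0\leq t<T/\nu$. When $\nu$ is a power of $2$, this dilation preserves the $\dot B^{3/2}_{2,1}$ norm, and it multiplies the $\dot H^k$ norm by $\nu^{k-3/2}$. We fix such a $\nu\leq\delta_0(K)$, so small that
\EQN{
\|\rho^\nu(-T,\nu\,\cdot)-1\|_{\dot B^{3/2}_{2,1}\cap\dot H^k}\leq\varepsilon/2
}
and that $\sqrt\nu$ is a sufficiently small multiple of $\delta_0(K)$. Set $T_\varepsilon=T/\nu$. Since $\beta>0$, \eqref{Vnu} implies \eqref{asym}. This proves the theorem for $(a_1,u_1)=0$.

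Now let $(a_1,u_1)\in\cC$ have lifespan greater than $T_\varepsilon$. Undoing the dilation, we get a smooth solution $V_1$ of $\cN_\nu(V_1)=0$ on the closed interval $[-T,0]$. Let $\chi_L(x)=1-\chi(2|x|/L-1)$, choose $x_L$ with $|x_L|=3L$, and set
\EQN{
V_b=V_\infty+\chi_L\,(V^\nu-V_\infty)+\big[\chi_L\,(V_1-V_\infty)\big](\cdot-x_L).
}
For large $L$, \eqref{B1} follows from \eqref{Vnu} and the choice of $\nu$. Condition \eqref{B2} holds with $M$ depending on $V_1$ but not on $L$. The error $\cN_\nu(V_b)$ is supported in the two annuli where the cut-offs vary. Its $H^K$ norm is at most a constant, independent of $L$, times
\EQN{
\|V^\nu(t)-V_\infty\|_{H^{K+2}(|x|>L/2)}+\|V_1(t)-V_\infty\|_{H^{K+2}(|x|>L/2)}.
}
By dominated convergence, $\|\cN_\nu(V_b)\|_*\to0$ as $L\to\infty$. So for every small $\delta$, Proposition \ref{prop:shoot} applies once $L$ is large.

For large $L$, $V_b(-T)-V_\infty$ is the sum of $V^\nu(-T)-V_\infty$ and a translate of $V_1(-T)-V_\infty$. The support of the latter is disjoint from those of the former and of $f_0$. Translate the resulting solution $V$ by $-x_L$ and dilate it. Its datum belongs to $\cC$, and its distance to $(a_1,u_1)$ in the norm of the theorem is at most $\varepsilon/2+C_\nu\delta$. This is at most $\varepsilon$ for small $\delta$. Finally \eqref{concl} and \eqref{Vnu} give \eqref{asym}, and hence $T^*=T_\varepsilon$.
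\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
The set $\cC$ is dense in $\X_p^+$, so we may assume that $(a_1,u_1)\in\cC$. The norm in Theorem \ref{thm:impl} controls the $\X_p$ norm. Take $T_\varepsilon$ from that theorem, applied with a small multiple of $\varepsilon$. Either $T^*(a_1,u_1)\leq T_\varepsilon$ and there is nothing to prove, or Theorem \ref{thm:impl} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Consider a solution in $Z_p(T')$ with $\|a(t)\|_{\dot B^{3/p}_{p,1}}<c_*$ on $[0,T']$. Its trajectory is compact. Finitely many applications of the theorem of \cite{GYZ} show that the solution map on $[0,T']$ is defined and continuous near its datum.

Let $B$ be an open ball containing a point of $\mathcal G$, and let $\varepsilon$ be small. By the preceding remark, every datum in $\cC$ close enough to this point has $T^*>T_\varepsilon$. Theorem \ref{thm:impl} then gives a datum in $B$ whose density blows up. Let $T'$ be the first time at which $\|a\|_{\dot B^{3/p}_{p,1}}=3c_*/4$ for its solution. By continuity on $[0,T']$, a neighbourhood of this datum does not meet $\mathcal G$.
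\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shoot}]
Write $f=V-V_b=(f^0,f')$ and $\cR=\cN_\nu(V_b)$. Then
\EQ{\label{eq:f}
\p_tf+A^j(V)\p_jf+A^j(f)\p_jV_b=\nu\big(0,\ \rho^{-1}\cA f'+(\rho^{-1}-\rho_b^{-1})\cA u_b\big)-\cR .
}
Unless stated otherwise, $C$ may depend on $K$ but not on $M,L,\nu,\delta,\delta_0$. The constants $C_M$ may also depend on $M$.

\medskip
{\bf Step 1.} A weighted energy estimate.

Let $\Lambda=\Lambda(K,M)$ be a large constant, and set
\EQN{
\Phi=\exp\big(-\Lambda(t+T)\chi(2|x|/L-1)\big),\qquad\Omega=\ell^{2\theta-3-2\beta}\Phi .
}
We take $L_0$ so large that $|\nabla\Phi|\leq\Phi$, and that $V_E$ and $\phi$ are constant on $|x|\geq L/2$. Note that $\Phi=1$ for $|x|\leq L/2$, that $\p_t\Phi\leq0$, and that $\p_t\Phi=-\Lambda\Phi$ for $|x|\geq L$. Define
\EQN{
\cE_j=\int\ell^{2j}|\nabla^jf|^2\Omega\,dx,\qquad\cD_j=\int\ell^{2j-\kappa}|\nabla^jf|^2\Omega\,dx,\qquad
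\mathfrak r=\sum_{j\leq K}\int\ell^{2j+\kappa}|\nabla^j\cR|^2\Omega\,dx,
}
and $\cE=\cE_0+\cE_K$, $\cD=\cD_0+\cD_K$. A superscript $o$ restricts the integration to $|x|\geq L$, where the weights do not depend on $x$. Since $\ell^{2\beta-3-\kappa}$ is integrable in $(t,x)$ near the origin, $\int\mathfrak r\,dt\les\|\cR\|_*^2$.

The weights vary by a bounded factor on balls of radius $\ell/C$. Interpolation and Sobolev's inequality on these balls give, for $j<K$ and $\epsilon>0$,
\EQ{\label{sob}
\cD_j\leq\epsilon\cD_K+C_\epsilon\cD_0,\qquad\cE_j\les\cE,\qquad
\mathfrak s:=\sup_{x,\ i\leq K-2}\ell^{\theta+i-\beta}|\nabla^if|\leq C_M\cE^{1/2}.
}
Interpolation outside the ball of radius $L$ gives $\cE_j^o\les\cE^o$. We work under the assumption
\EQ{\label{boot}
\cE\leq C_1\delta^2,
}
where $C_1=C_1(K)$ is fixed in Step 3. We take $\delta_1\leq\delta_0$ so small that \eqref{boot} implies $\mathfrak s\leq\delta_0$ and $\sigma\geq\sigma_b/2$.

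Apply $\nabla^K$ to \eqref{eq:f}, multiply by $\ell^{2K}\Omega\nabla^Kf$, integrate, and use Lemma \ref{lem:comm}. We first collect the contributions of $|x|\leq L$.

For the inviscid terms, the derivatives of $\ell^{2K}$ and the term $K\omega(V)$ combine into $K$ times the left side of \eqref{damp}, up to $O(K\delta_0\ell^{-\kappa})$. In every product of two derivatives of $f$ from the commutator, one factor has order at most $K-2$ and is controlled by $\mathfrak s$. So these terms contribute at most
\EQN{
(C'-K\eta_1)\cD_K+C\cE_K+C\cD_K^{1/2}\sum_{j<K}\cD_j^{1/2}+C\delta_0\cD,
}
where $C'$ does not depend on $K$. We require $K\eta_1\geq C'+3$. The term $\cR$ contributes at most $C\cD_K^{1/2}\mathfrak r^{1/2}$.

For the viscous terms, set $\mathcal F=\int\rho^{-1}\ell^{2K}|\nabla^{K+1}f'|^2\Omega\,dx$. On $|x|\leq L$ we have $\rho^{-1}\sim\ell^{2-\kappa+\delta_{\rm dis}}\les\ell^{2-\kappa}$, and $|\nabla^i\rho^{-1}|\les\ell^{-i}\rho^{-1}$ for $i\leq K-2$. Since $\mu+\lambda\geq0$, one integration by parts bounds the principal term by $-\nu\mu\mathcal F+C\nu\mathcal F^{1/2}\cD^{1/2}$. The commutator consists of the products $\nabla^i\rho^{-1}\,\nabla^{K+2-i}f'$ with $1\leq i\leq K$. The term $i=1$ contributes $C\nu\mathcal F^{1/2}\cD^{1/2}$, and the others contribute $C\nu\cD$; when $i\geq K-1$, the factor $\nabla^{K+2-i}f'$ is the one estimated pointwise. By \eqref{B1}, the term containing $\cA u_b$ also contributes $C\nu\cD$.

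On $|x|\geq L$, \eqref{B2} bounds all these error terms by $C_M\cE^o+C_M\nu(\mathcal F\cE^o)^{1/2}+C\mathfrak r$. After absorbing $\mathcal F$ and using \eqref{sob}, we obtain for small $\delta_0$
\EQ{\label{top}
\frac d{dt}\cE_K+2\cD_K+\Lambda\cE_K^o\leq C(\cD_0+\cE+\mathfrak r)+C_M\cE^o .
}

At order zero we insert a bounded multiplier. By \eqref{ell}, $\psi=|t|\ell^{-\kappa}\in(0,1]$ satisfies
\EQN{
\p_t\psi+(|u|+c)|\nabla\psi|\leq-(1-C\psi)\ell^{-\kappa}.
}
Let $\tilde\cE_0=\int e^{A\psi}|f|^2\Omega\,dx$. In its derivative, the inviscid terms on $|x|\leq L$ have the coefficient $(C-A+CA\psi)\ell^{-\kappa}$. For suitable constants $A$ and $\psi_0>0$, this is at most $-2\ell^{-\kappa}$ where $\psi\leq\psi_0$. The viscous terms on $|x|\leq L$ are bounded directly by $C\nu\cD$. Therefore
\EQ{\label{low}
\frac d{dt}\tilde\cE_0+\cD_0+\Lambda\cE_0^o\leq C\delta_0\cD_K+C\mathfrak r+C_M\cE^o+C\int_{\psi\geq\psi_0}\ell^{-\kappa}|f|^2\Omega\,dx .
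}

Introduce the self-similar variables
\EQN{
|t|=e^{-\kappa\tau},\qquad y=e^\tau x,\qquad f(t,x)=\kappa^{-1}e^{\theta\tau}\ff(\tau,y).
}
Fix $R\geq1+\sup(|U|+\alpha S)$ so large that $\{\psi\geq\psi_0\}\subset\{|y|\leq R\}$ for small $|t|$. Then fix $t_0=e^{-\kappa\tau_0}$ so small that this inclusion holds for $|t|\leq t_0$, that $t_0$ and $Rt_0^{1/\kappa}$ are at most $r_0$, and that Proposition \ref{prop:euler}(4) applies. The last integral in \eqref{low} is $O(\cE)$ for $t\leq-t_0$, and $O(|t|^{-1}e^{2\beta\tau}\|\ff\|_{L^2(B_R)}^2)$ afterwards.

Add a large multiple of \eqref{low} to \eqref{top}, to absorb $C\cD_0$. Take $\delta_0$ small, to absorb $C\delta_0\cD_K$. Only then take $\Lambda$ large, to absorb $C_M\cE^o$. Gronwall's lemma gives
\EQ{\label{energy}
\cE(t)\leq C\Big(\cE(-T)+\|\cR\|_*^2+\int_{\tau_0}^{\tau}e^{2\beta\tau'}\|\ff(\tau')\|_{L^2(B_R)}^2\,d\tau'\Big),
}
where the integral is omitted for $t\leq-t_0$. The constant is independent of $M$ and of $C_1$.

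\medskip
{\bf Step 2.} The linear flow near the singularity.

Let $X=H^{K-2}(B_R)$. On $B_R$ and for $\tau\geq\tau_0$, equation \eqref{eq:f} becomes $\p_\tau\ff=\cL\ff+\mathbf F$, where
\EQN{
\cL\ff=-(\theta+y\cdot\nabla)\ff-A^j(\mathbf V)\p_j\ff-A^j(\ff)\p_j\mathbf V .
}
We have $\|\ff\|_{H^K(B_R)}\les e^{-\beta\tau}\cE^{1/2}$. In these variables $V_b-V_E$ and $f$ are $O(\delta_0e^{-\beta\tau})$, together with $K+2$ and $K-2$ derivatives respectively. The viscous terms carry the factor $\nu e^{-\delta_{\rm dis}\tau}$. Hence
\EQ{\label{source}
\|\mathbf F\|_X\leq C\big(\delta_0\cE^{1/2}+\|\cR\|_*\big)e^{-2\beta\tau}\leq C\delta_0(\cE^{1/2}+\delta)e^{-2\beta\tau}.
}

By the choice of $R$, the boundary matrix $R+A^j(\mathbf V)y_j/R$ is at least the identity on $\p B_R$. So solutions of $\p_\tau g=\cL g$ on $B_R$ satisfy $\|g(\tau)\|_{L^2}\leq e^{C\tau}\|g(0)\|_{L^2}$, with no boundary condition. Solutions are obtained by extending the data and coefficients to $\R^3$. Thus $\cL$ generates a strongly continuous semigroup on $X$, and Duhamel's formula holds.

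Apply Lemma \ref{lem:comm} to $\mathbf V+(0,y)$ with $k=K-2$. By Definition \ref{def:adm}(iii),
\EQN{
\frac d{d\tau}\|\nabla^kg\|_{L^2}^2+\int_{\p B_R}|\nabla^kg|^2\leq{}&(C'-2k\eta_0)\|\nabla^kg\|_{L^2}^2+C\|g\|_{H^k}\|g\|_{H^{k-1}}\\
&+C\int_{\p B_R}|\nabla^{k-1}g||\nabla^kg|,
}
with $C'$ independent of $k$ and $R$. For large $K$, the trace inequality and interpolation give
\EQN{
\|e^{\tau\cL}g\|_X\leq Ce^{-\tau}\|g\|_X+Ce^{C\tau}\|g\|_{L^2(B_R)}.
}
The embedding $X\subset L^2(B_R)$ is compact. By Hennion's theorem \cite{Hen}, this inequality implies that the essential spectral radius of $e^{\cL}$ is at most $e^{-1}$. Since $2\beta<1$, the spectrum of $\cL$ with real part at least $-2\beta$ consists of finitely many eigenvalues of finite multiplicity \cite[Corollary IV.2.11 and Theorem V.3.1]{EN}.

Choose $\beta'\in(\beta,2\beta)$ such that none of them has real part $-\beta'$. Let $\PP$ be the finite-rank spectral projection onto the eigenvalues with real part greater than $-\beta'$. There are $\epsilon_1>0$ and a Euclidean norm $|\cdot|$ on $\PP X$ such that
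\EQ{\label{split}
\|e^{\tau\cL}(1-\PP)\|_{X\to X}\leq Ce^{-\beta'\tau},\qquad\langle\cL\zeta,\zeta\rangle\geq(\epsilon_1-\beta')|\zeta|^2\quad(\zeta\in\PP X).
}
If $V_b$ is radial, we replace $X$ by its radial subspace, which is invariant.

There is a linear map $\zeta\mapsto\dot V_\zeta$ from $\PP X$ to solutions of the Euler equations linearized at $V_E$ on $[-T,-t_0]$, such that $\dot V_\zeta(-T)\in C_c^\infty$ and, in self-similar variables, $\PP\dot V_\zeta(\tau_0)=\zeta$. Indeed, smooth functions are dense in $X$ and $\PP$ has finite rank, so each vector of a basis of $\PP X$ is the projection of a smooth function. In general we extend this function with compact support and solve backward in time. In the radial case we use Proposition \ref{prop:euler}(4) instead, and then $\dot V_\zeta(-T)$ has zero velocity.

\medskip
{\bf Step 3.} The choice of the initial datum.

For $|\zeta|\leq2\delta$ let $f_0=\dot V_\zeta(-T)$. By \eqref{energy} and (F1), if $C_1$ is large, the solution reaches $t=-t_0$ with $\cE\leq C\delta^2$. On $[-T,-t_0]$ the difference $f-\dot V_\zeta$ solves the linearized Euler equations with zero data and a source of size $C\delta_0\delta$ in $L^1_tH^{K-2}(|x|<L/2)$. For large $L_0$ and small $\delta_0$, finite speed of propagation gives
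\EQ{\label{init}
|\PP\ff(\tau_0)-\zeta|\leq C\delta_0\delta\leq\delta/2,\qquad\|\ff(\tau_0)\|_X\leq C\delta .
}

Set $\pi(\tau)=e^{\beta'(\tau-\tau_0)}\PP\ff(\tau)$. Suppose that $|\pi|\leq\delta$ and \eqref{boot} hold on $[\tau_0,\tau]$. Since $\beta'<2\beta$, Duhamel's formula with \eqref{source} and \eqref{split} gives
\EQN{
\|\ff(\tau)\|_X\leq C\big(1+\delta_0\sqrt{C_1}\big)\delta e^{-\beta'\tau}.
}
Since $\beta'>\beta$, \eqref{energy} then gives $\cE\leq C(1+\delta_0^2C_1)\delta^2$. We fix $C_1$ large and then $\delta_0$ small, so that this is at most $C_1\delta^2/2$. By (F1), the solution therefore exists and satisfies \eqref{boot} as long as $|\pi|\leq\delta$. If $|\pi|=\delta$ at the end of such an interval, then \eqref{source} and \eqref{split} give
\EQ{\label{trans}
\frac12\frac d{d\tau}|\pi|^2\geq\epsilon_1\delta^2-C\sqrt{C_1}\,\delta_0\delta^2>0
}
for small $\delta_0$. None of the conditions imposed on $\delta_0$ involves $M$.

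If $\PP=0$, then $\pi=0$ and \eqref{boot} holds on $[-T,0)$. Otherwise, suppose that for every $|\zeta|\leq2\delta$ there is a first time $\tau_\zeta\geq\tau_0$ at which $|\pi|\geq\delta$. By \eqref{trans} and continuous dependence, $\tau_\zeta$ is continuous in $\zeta$. So $\zeta\mapsto\pi(\tau_\zeta)/|\pi(\tau_\zeta)|$ is a continuous map from the ball to the unit sphere. For $|\zeta|=2\delta$, \eqref{init} shows that $\tau_\zeta=\tau_0$, and that the restriction of this map to the boundary is homotopic to $\zeta\mapsto\zeta/|\zeta|$. This contradicts Brouwer's theorem.

Hence for some $\zeta$ the solution satisfies \eqref{boot} on all of $[-T,0)$. By \eqref{sob} and $\Phi\geq e^{-\Lambda T}$, this gives \eqref{concl}.
\end{proof}

\appendix

\section{Phase plane analysis of the profile}

We prove \eqref{theta} and Lemma \ref{lem:prof} from Definition \ref{def:adm} alone. Time is reversed, so $\su=-U/\xi$ and $\sk=\alpha S/\xi$. A prime denotes $\xi\,d/d\xi$. With $\Delta=(1-\su)^2-\sk^2$, the Euler equations give
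\EQ{\label{ode}
\Delta\,\su'&=\sk^2(3\su-\theta/\alpha)-\su(1-\su)(\kappa-\su),\\
\Delta\,(\sk'/\sk+1)&=\mathsf R(\su):=2\alpha\su(1-\su)-\theta(1-\su+\alpha\su).
}
By (iii), $\xi(1-\su-\sk)=\xi+U-\alpha S$ has derivative at least $\eta_0$ in $\xi$, and it is negative at $0$. So it has a single zero $\xi_s$, and $(\su+\sk)'<0$ there. Likewise $\xi(1-\su+\sk)\geq\alpha S(0)+\eta_0\xi$. Since $\kappa tD_\pm\xi=-\xi(1-\su\mp\sk)$, part (1) follows. At $\xi_s$ we have $\sk_s=1-\su_s>0$ and $\mathsf R(\su_s)=0$. As $\mathsf R<0$ on $(-\infty,0]$, we get $\su_s\in(0,1)$ and
\EQ{\label{root}
\theta=\frac{2\alpha}{1/\su_s+\alpha/(1-\su_s)}\leq\frac{2\alpha}{(1+\sqrt\alpha)^2}.
}
This proves \eqref{theta}.

\medskip
{\bf Step 1.} The interior $\xi<\xi_s$.

Letting $\xi\to0$ in \eqref{ode} gives $\su(0)=\theta/(3\alpha)>0$. At an interior zero of $\su$ we would have $\su'>0$, because $\Delta<0$. So $\su>0$ in the interior.

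The middle expression in \eqref{root}, as a function of $\su_s$, increases up to $1/(1+\sqrt\alpha)>1/2$ and then decreases. At $1/2$ it equals $\alpha/(1+\alpha)$, which is less than $\theta$. Hence the smaller root $\su_-$ of $\mathsf R$ satisfies
\EQ{\label{range}
1/2<\su_-\leq1/(1+\sqrt\alpha).
}
Let $M_-=\su_-/(1-\su_-)$, and suppose that $u/c=M_-$ at an interior point. There $2cu=\theta w(u+c)$, so \eqref{eq:Sw} gives $rw_r=-\theta w$. Also $v=\alpha M_-\leq\sqrt\alpha<1$, so $z>0$ and \eqref{eq:Sz} gives $rz_r>-\theta z$. Thus $w/z$, and with it $u/c$, has negative derivative at this point. Since $u/c$ vanishes at $\xi=0$, it follows that $u/c<M_-$ in the interior.

Consequently $\su_s=\su_-$, and $(\su/\sk)'\geq0$ at $\xi_s$. Together with $(\su+\sk)'<0$, this gives $\sk'<0$ and $(\su/\sk^2)'>0$ at $\xi_s$.

\medskip
{\bf Step 2.} The exterior $\xi>\xi_s$.

Let $\mathsf a=\su_s/\sk_s^2$. We show that $\su>\mathsf a\sk^2$; for $\gamma=5/3$ this inequality appears in \cite{SWWZ}. By Step 1 it holds just outside $\xi_s$. At a first point of equality we have $0<\su<\su_s$, because $\su+\sk<1$. There \eqref{ode} gives
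\EQN{
\Delta\,\big(\log(\su/\sk^2)\big)'=\mathsf P(\su):=\frac{\su-\theta/\alpha}{\mathsf a}+(1-\su)^2+\theta(1-\su)-4\alpha\su(1-\su)+2\alpha\theta\su .
}
The quadratic $\mathsf P$ has leading coefficient $1+4\alpha$ and vanishes at $\su_s$. Put $\varrho=\sk_s/\su_s$. By \eqref{range}, $\alpha\leq\varrho^2<1$. Using \eqref{root} and $\su_s+\sk_s=1$, we find
\EQN{
\frac{\sk_s+\alpha\su_s}{\su_s^3}\big(\mathsf P(0)-(1+4\alpha)\su_s^2\big)=2\varrho^2-\varrho^3+3\alpha\varrho^2-4\alpha^2\geq\varrho^2(2-\varrho-\varrho^2)>0 .
}
So the second root of $\mathsf P$ exceeds $\su_s$, and $\mathsf P>0$ on $[0,\su_s)$. As $\Delta>0$, there can be no first point of equality. In particular $u>0$ for all $t,r>0$.

Suppose that $u(0,r)=0$ for some $r>0$, and hence for all $r$ by homogeneity. Then $u_t(0,r)=-c\sigma_r=\theta c^2/(\alpha r)$, and $\su/\sk^2\to\theta/(\alpha\kappa)$ as $t\to0$. This limit is less than $\mathsf a$, since $\mathsf P(0)=\kappa-\theta/(\alpha\mathsf a)>0$. This is a contradiction, so $u>0$ also at $t=0$.

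\medskip
{\bf Step 3.} The signs of $z$ and $E$.

The function $r^\theta z$ depends only on $\xi$ and is positive for small $\xi>0$. By \eqref{eq:Sz} and \eqref{theta}, it increases as long as $z\geq0$. Hence $z>0$ and $rz_r+\theta z\geq0$ everywhere, including at $t=0$. This completes part (2).

Lemma \ref{lem:bar} now applies, and gives
\EQN{
\frac{\su+\sk-1}{\sk}\,E'=B_1E+B_2v,\qquad B_2v>0 .
}
As $\xi\to0$ we have $E/v\to2$, so $E>0$ for small $\xi>0$. At a first zero of $E$ in $(0,\xi_s]$, the left side would be nonpositive and the right side positive. So $E>0$ on $(0,\xi_s]$, and part (3) follows by continuity. \qed

\footnotesize
\begin{thebibliography}{99}

\bibitem{BCG} Buckmaster, T., Cao-Labora, G., G\'omez-Serrano, J.: Smooth imploding solutions for 3D compressible fluids. Forum Math. Pi {\bf 13}, e6 (2025).
\bibitem{CGSS} Cao-Labora, G., G\'omez-Serrano, J., Shi, J., Staffilani, G.: Non-radial implosion for compressible Euler and Navier-Stokes in $\mathbb T^3$ and $\R^3$. arXiv:2310.05325.
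\bibitem{CD} Charve, F., Danchin, R.: A global existence result for the compressible Navier-Stokes equations in the critical $L^p$ framework. Arch. Ration. Mech. Anal. {\bf 198}, 233--271 (2010).
\bibitem{CEHS} Chen, G., El-Katri, F.A., Hu, Y., Shen, Y.: Global solution and singularity formation for the supersonic expanding wave of compressible Euler equations with radial symmetry. arXiv:2404.07830.
\bibitem{CMZ10} Chen, Q., Miao, C., Zhang, Z.: Global well-posedness for compressible Navier-Stokes equations with highly oscillating initial velocity. Comm. Pure Appl. Math. {\bf 63}, 1173--1224 (2010).
\bibitem{CMZ15} Chen, Q., Miao, C., Zhang, Z.: On the ill-posedness of the compressible Navier-Stokes equations in the critical Besov spaces. Rev. Mat. Iberoam. {\bf 31}, 1375--1402 (2015).
\bibitem{CG} Chen, R., Guo, Z.: Heat-wave semigroup estimates and the compressible Navier-Stokes equations. arXiv:2611.22127.
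\bibitem{CSV} Cialdea, G., Shkoller, S., Vicol, V.: Classical Euler flows generate the strong Guderley imploding shock wave. arXiv:2510.19688.
\bibitem{CRS} Cicortas, S., Rodnianski, I., Sandine, E.: Instability of self-similar implosions for the compressible Euler equations. arXiv:2611.07762.
\bibitem{D00} Danchin, R.: Global existence in critical spaces for compressible Navier-Stokes equations. Invent. Math. {\bf 141}, 579--614 (2000).
\bibitem{D01} Danchin, R.: Local theory in critical spaces for compressible viscous and heat-conductive gases. Commun. Partial Differ. Equ. {\bf 26}, 1183--1233 (2001).
\bibitem{D14} Danchin, R.: A Lagrangian approach for the compressible Navier-Stokes equations. Ann. Inst. Fourier {\bf 64}, 753--791 (2014).
\bibitem{EN} Engel, K.-J., Nagel, R.: One-Parameter Semigroups for Linear Evolution Equations. Springer, New York (2000).
\bibitem{FK} Fujita, H., Kato, T.: On the Navier-Stokes initial value problem I. Arch. Ration. Mech. Anal. {\bf 16}, 269--315 (1964).
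\bibitem{GIP} Gallagher, I., Iftimie, D., Planchon, F.: Asymptotics and stability for global solutions to the Navier-Stokes equations. Ann. Inst. Fourier {\bf 53}, 1387--1424 (2003).
\bibitem{GSY} Guo, Z., Song, Z., Yang, M.: Global well-posedness for the 3D compressible Navier-Stokes equations in optimal Besov space. arXiv:2509.17005.
\bibitem{GYZ} Guo, Z., Yang, M., Zhang, Z.: On the well-posedness of the compressible Navier-Stokes equations. arXiv preprint (2024).
\bibitem{Has} Haspot, B.: Existence of global strong solutions in critical spaces for barotropic viscous fluids. Arch. Ration. Mech. Anal. {\bf 202}, 427--460 (2011).
\bibitem{Hen} Hennion, H.: Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens. Proc. Amer. Math. Soc. {\bf 118}, 627--634 (1993).
\bibitem{HLX} Huang, X., Li, J., Xin, Z.: Blowup criterion for viscous barotropic flows with vacuum states. Comm. Math. Phys. {\bf 301}, 23--35 (2011).
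\bibitem{IO} Iwabuchi, T., Ogawa, T.: Ill-posedness for the compressible Navier-Stokes equations under barotropic condition in limiting Besov spaces. J. Math. Soc. Japan {\bf 74}, 353--394 (2022).
\bibitem{John} John, F.: Blow-up of radial solutions of $u_{tt}=c^2(u_t)\Delta u$ in three space dimensions. Mat. Apl. Comput. {\bf 4}, 3--18 (1985).
\bibitem{Kid} Kidder, R.E.: Theory of homogeneous isentropic compression and its application to laser fusion. Nucl. Fusion {\bf 14}, 53--60 (1974).
\bibitem{Lax} Lax, P.D.: Development of singularities of solutions of nonlinear hyperbolic partial differential equations. J. Math. Phys. {\bf 5}, 611--613 (1964).
\bibitem{Li} Li, T.: Controllability and Observability for Quasilinear Hyperbolic Systems. AIMS, Springfield (2010).
\bibitem{LY} Li, T., Yu, W.: Boundary Value Problems for Quasilinear Hyperbolic Systems. Duke University Mathematics Series V (1985).
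\bibitem{MN} Matsumura, A., Nishida, T.: The initial value problem for the equations of motion of viscous and heat-conductive gases. J. Math. Kyoto Univ. {\bf 20}, 67--104 (1980).
\bibitem{MRRS1} Merle, F., Rapha\"el, P., Rodnianski, I., Szeftel, J.: On the implosion of a compressible fluid I: smooth self-similar inviscid profiles. Ann. of Math. {\bf 196}, 567--778 (2022).
\bibitem{MRRS2} Merle, F., Rapha\"el, P., Rodnianski, I., Szeftel, J.: On the implosion of a compressible fluid II: singularity formation. Ann. of Math. {\bf 196}, 779--889 (2022).
\bibitem{SWWZ} Shao, F., Wang, S., Wei, D., Zhang, Z.: Blow-up of the 3-D compressible Navier-Stokes equations for monatomic gases. arXiv:2501.15701.

\end{thebibliography}
\end{document}
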